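\documentclass[a4paper,reqno]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2cm]{geometry}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Heff}{H_{\mathrm{eff}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{A Fixed-Point Proof of Exponentially Long Prethermalization in Isolated Quantum Systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Gallone's theorem that a lattice Hamiltonian $H=N+\varepsilon P$, with $N$ a number operator, has two commuting extensive local quantities that are quasi-conserved for times exponential in $1/\varepsilon$. The iterative normal form is replaced by one fixed-point equation for the terms supported on at most $K\sim1/\varepsilon$ sites. The argument uses a single unitary transformation, loses nothing in the locality exponent, and improves the constant in the exponential.
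\end{abstract}

\tableofcontents

\section{Introduction and main results}

An isolated system with many degrees of freedom may take a very long time to reach equilibrium. This was seen in the simulations of Fermi, Pasta and Ulam \cite{FPU} and, much later, in experiments on cold atoms \cite{KWW}. The long-lived regime that precedes equilibrium is called \emph{prethermal}, and it is usually explained by quantities that are almost conserved; see \cite{MIKU} for a review.

For quantum spin systems under fast periodic driving, the almost conserved quantity is an effective energy. Rigorous bounds on its lifetime were obtained by truncating the Floquet--Magnus expansion \cite{KMS,MKS} and by iterating unitary transformations \cite{ADHH}. A better choice of parameters in the iteration makes the lifetime purely exponential in the frequency \cite{Machado}.

The same mechanism operates without driving when
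\begin{equation}\label{eq:H}
H=N+\varepsilon P\,,
\end{equation}
where $N$ is a sum of on-site terms with integer spectrum and $P$ is extensive and local. Abanin, De Roeck, Ho and Huveneers \cite{ADHH} constructed two quantities that are quasi-conserved up to times $\exp\big(c/(\varepsilon|\ln\varepsilon|^3)\big)$. Ho and De Roeck \cite{HdR} obtained a normal form with an exponentially small remainder and a fixed locality exponent, allowing $P$ to depend periodically on time. For \eqref{eq:H}, Gallone \cite{Gallone} proved a complete statement with an explicit timescale $e^{\varepsilon_0/\varepsilon}$. His proof, like that of \cite{HdR}, performs of order $1/\varepsilon$ successive conjugations, each of which gives up some locality. It then controls their product and its inverse.

Here we prove the theorem of \cite{Gallone} without this iteration. A commutator never shrinks the supports of local terms. Moreover, on terms involving at most $K$ sites it is a bounded operation, of norm $O(K)$. If $K\varepsilon$ is small, we can therefore solve the normal form problem \emph{exactly} on such terms, by a fixed-point argument in one norm. All that is left involves more than $K$ sites, and is exponentially small for that reason alone.

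Several ingredients are borrowed. The commutator estimate for few-body operators is that of Kuwahara, Mori and Saito \cite{KMS,MKS}, and the solution of the homological equation by averaging is standard \cite{ADHH,Gallone}. A single generator, computed order by order, appears in the local Schrieffer--Wolff method \cite{BDL}. Writing the Hamiltonian as the transform of its normal form follows Giorgilli and Galgani \cite{GG}. Our cutoff is analogous to the Fourier and Galerkin cutoffs of classical perturbation theory \cite{Poschel,Bambusi}, where, however, the truncated problem is still treated by iteration. To our knowledge, the new step is the exact solution of the problem truncated in the size of the supports. We prove every estimate we use, including the Lieb--Robinson bound.

\paragraph{Notation.} We set $\langle t\rangle:=1+|t|$. Distances and connectedness in $\mathbb{Z}^d$ refer to the nearest-neighbour graph.

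\subsection{Setting and main results}

The setting is that of \cite{Gallone}. Let $\Lambda=\mathbb{Z}^d\cap[-L,L]^d$ and $\mathcal{H}_\Lambda=\bigotimes_{x\in\Lambda}\mathbb{C}^q$, and let $\mathcal{P}_c(\Lambda)$ be the family of nonempty connected subsets of $\Lambda$. An \emph{extensive local operator} is a family $(A_S)_{S\in\mathcal{P}_c(\Lambda)}$ with $A_S$ supported on $S$. The letter $A$ denotes both the family and the operator $\sum_SA_S$. We call $A$ self-adjoint if every $A_S$ is. Linear combinations are taken term by term, and the commutator is decomposed as
\begin{equation}\label{eq:bracket}
[A,B]_S:=\sum_{\substack{S_1\cup S_2=S\\ S_1\cap S_2\neq\varnothing}}[A_{S_1},B_{S_2}]\,.
\end{equation}
For $\rho\geq0$ we use the norms
\begin{equation}
\Vert A\Vert_\rho:=\max_{x\in\Lambda}\sum_{S\ni x}e^{\rho|S|}\Vert A_S\Vert_\op\,,
\end{equation}
which increase with $\rho$. We write $A\in\OOO_\rho$ if $\Vert A\Vert_\rho$ is bounded uniformly in $\Lambda$.

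A \emph{number operator} is a self-adjoint $N=\sum_{x\in\Lambda}N_x$ with $N_x$ supported on $\{x\}$ and $\sigma(N_x)\subset\mathbb{Z}$. For such an operator $e^{2\pi\ii N}=1$ and $\Vert N\Vert_\rho=e^{\rho}\Vert N\Vert_0$. Given $\kappa>0$ and $P\neq0$, we put
\begin{equation}\label{eq:eps1}
\varepsilon_1:=\frac{\kappa}{40\Vert P\Vert_\kappa}\,.
\end{equation}

\begin{theorem}\label{thm:main}
Let $N\in\OOO_\kappa$ be a number operator, let $P\in\OOO_\kappa$ be self-adjoint, and let $H=N+\varepsilon P$ with $0<\varepsilon\leq\varepsilon_1$. There are self-adjoint $\cN,\cZ\in\OOO_\kappa$, with $\Vert\cN\Vert_\kappa\leq\frac32\Vert N\Vert_\kappa$ and $\Vert\cZ\Vert_\kappa\leq3\varepsilon\Vert P\Vert_\kappa$, that have the following properties.
\begin{itemize}
\item[(i)] \emph{Integrality:} $\sigma(\cN)\subset\mathbb{Z}$.
\item[(ii)] \emph{Distance from $N$:} $|\Lambda|^{-1}\Vert\cN-N\Vert_\op\leq\mathsf{C}_1\varepsilon\Vert N\Vert_\kappa$.
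\item[(iii)] \emph{Quasi-conservation:} for all $t\in\mathbb{R}$,
\begin{align*}
|\Lambda|^{-1}\Vert e^{\ii Ht}\cN e^{-\ii Ht}-\cN\Vert_\op&\leq\mathsf{C}_2\Vert N\Vert_{\frac{3\kappa}{4}}\,|t|\,\varepsilon\,e^{-\varepsilon_1/\varepsilon}\,,\\
|\Lambda|^{-1}\Vert e^{\ii Ht}\cZ e^{-\ii Ht}-\cZ\Vert_\op&\leq\mathsf{C}_3\,|t|\,\varepsilon^2e^{-\varepsilon_1/\varepsilon}\,.
\end{align*}
\item[(iv)] \emph{Commutation:} $[\cN,\cZ]=0$.
\item[(v)] \emph{Local dynamics:} if $\Heff:=\cN+\cZ$ and $O$ is supported on $S\in\mathcal{P}_c(\Lambda)$, then
\[
\Vert e^{\ii Ht}Oe^{-\ii Ht}-e^{\ii\Heff t}Oe^{-\ii\Heff t}\Vert_\op\leq\mathsf{C}_4\Vert O\Vert_\op\,\varepsilon\qquad\text{for }|t|\leq e^{\frac{\varepsilon_1}{(d+1)\varepsilon}}\,.
\]
\end{itemize}
With $M:=1+5\kappa^{-1}+8\kappa^{-2}\Vert N\Vert_\kappa$, one can take
\[
\mathsf{C}_1=2\pi e^{-\kappa}\Vert P\Vert_\kappa\,,\quad
\mathsf{C}_2=6e^{-\frac{3\kappa}{4}}\Vert P\Vert_\kappa\,,\quad
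\mathsf{C}_3=12e^{-\kappa}\Vert P\Vert_\kappa^2\,,\quad
\mathsf{C}_4=4e(2M)^d|S|\,\Vert P\Vert_\kappa\,.
\]
In particular, the constants are bounded uniformly in $\Lambda$.
\end{theorem}

\begin{remark}\mbox{}
\begin{itemize}
\item[(i)] Theorem 1.1 of \cite{Gallone} asserts Items (i)--(v) with $\cN,\cZ\in\OOO_{\kappa/2}$ and with $\varepsilon_1$ replaced by
\[
\varepsilon_0=\frac{(e-1)\kappa}{64\pi(3(e-1)+e^2)\Vert P\Vert_\kappa}\,.
\]
Since $\OOO_\kappa\subset\OOO_{\kappa/2}$ and $\varepsilon_1>36\,\varepsilon_0$, it is contained in Theorem \ref{thm:main}. The inequality $\kappa e^{-a\kappa}\leq(ea)^{-1}$, $a>0$, shows that $\mathsf{C}_1,\mathsf{C}_2,\mathsf{C}_3$ are also smaller than the values listed in \cite[Remark 1.2]{Gallone}.
\item[(ii)] The proof gives more than Item (v). By \eqref{eq:strong} below, the error is $O(\varepsilon e^{-\varepsilon_1/\varepsilon}|t|\langle t\rangle^d)$ for all $t$. It is thus exponentially small up to times $e^{c/\varepsilon}$, for any $c<\varepsilon_1/(d+1)$.
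\end{itemize}
\end{remark}

\subsection{An application: the Ising model in a strong field}

We illustrate the constants on the example treated in \cite{Gallone}. In terms of Pauli matrices, let
\[
N=\sum_{x\in\Lambda}\sigma^{(3)}_x\,,\qquad P=-\sum_{\{x,y\}}\sigma^{(1)}_x\sigma^{(1)}_y\,,
\]
where the second sum runs over the bonds of $\Lambda$. For $\kappa=\frac12$ we have $\Vert P\Vert_\kappa\leq2de$, so that $\varepsilon_1\geq(435d)^{-1}$. Hence, for $\varepsilon\leq(435d)^{-1}$, the dressed magnetization satisfies
\[
|\Lambda|^{-1}\Vert e^{\ii Ht}\cN e^{-\ii Ht}-\cN\Vert_\op\leq33\,d\,\varepsilon\,|t|\,e^{-\frac{1}{435d\varepsilon}}\,.
\]
By Remark \ref{rem:leading}, the second quasi-conserved quantity is
\[
\cZ=-\frac{\varepsilon}{2}\sum_{\{x,y\}}\big(\sigma^{(1)}_x\sigma^{(1)}_y+\sigma^{(2)}_x\sigma^{(2)}_y\big)+O(\varepsilon^2)\,,
\]
with the error measured in $\Vert\cdot\Vert_{\kappa/2}$.

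\section{Normal form}

For a real number $a>0$, we say that $A$ is \emph{$a$-local} if $A_S=0$ whenever $|S|>a$. Throughout this section
\begin{equation}\label{eq:param}
p:=\varepsilon\Vert P\Vert_\kappa\,,\qquad K:=\frac{1}{40p}\,,\qquad\eta:=2\pi Kp=\frac{\pi}{20}\,.
\end{equation}
These choices give $\kappa K=\varepsilon_1/\varepsilon$ and $(1-\eta)^{-2}<\frac32$.

We look for $K$-local operators $G$ and $Z$, with $[N,Z]=0$, such that $e^{-\ii G}(N+Z)e^{\ii G}$ and $H$ have the same terms on all sets of at most $K$ sites. Both $G$ and $Z$ will be linear functions of one unknown $X$.

\subsection{Conjugation and homological equation}

\begin{lemma}\label{lem:comm}
If $A$ is $a$-local and $B$ is $b$-local, then $[A,B]$ is $(a+b)$-local and, for $\rho\geq0$,
\begin{equation}\label{eq:comm}
\Vert[A,B]\Vert_\rho\leq2(a+b)\Vert A\Vert_\rho\Vert B\Vert_\rho\,.
\end{equation}
For arbitrary extensive local $A$ and $B$,
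\begin{equation}\label{eq:commop}
\Vert[A,B]\Vert_\op\leq2|\Lambda|\,\Vert A\Vert_0\Vert B\Vert_0\,.
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{eq:bracket} we have $|S|\leq|S_1|+|S_2|$, which gives the first claim. Fix $x\in\Lambda$. The pairs with $x\in S_1$ contribute to $\sum_{S\ni x}e^{\rho|S|}\Vert[A,B]_S\Vert_\op$ at most
\begin{equation}\label{eq:count}
2\sum_{S_1\ni x}e^{\rho|S_1|}\Vert A_{S_1}\Vert_\op\sum_{y\in S_1}\sum_{S_2\ni y}e^{\rho|S_2|}\Vert B_{S_2}\Vert_\op
\leq2\Vert B\Vert_\rho\sum_{S_1\ni x}|S_1|e^{\rho|S_1|}\Vert A_{S_1}\Vert_\op\,,
\end{equation}
and this is bounded by $2a\Vert A\Vert_\rho\Vert B\Vert_\rho$. The pairs with $x\in S_2$ give the same bound with $b$ in place of $a$. For \eqref{eq:commop}, note that only intersecting sets contribute, so $\Vert[A,B]\Vert_\op\leq2\sum_{x\in\Lambda}\sum_{S_1,S_2\ni x}\Vert A_{S_1}\Vert_\op\Vert B_{S_2}\Vert_\op$.
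\end{proof}

Given a self-adjoint $G$, let $DA:=\ii[A,G]$. This linear map preserves self-adjointness, and the series $e^DA=\sum_{j\geq0}D^jA/j!$ provides a local decomposition of $e^{-\ii G}Ae^{\ii G}$.

Suppose that $G$ and $A$ are $K$-local and that $\Vert G\Vert_\kappa\leq\pi p$. Then $D^{j-1}A$ is $jK$-local, so for $0\leq\rho\leq\kappa$ the bound \eqref{eq:comm} gives $\Vert D^jA\Vert_\rho\leq(j+1)\eta\Vert D^{j-1}A\Vert_\rho$. Therefore
\begin{equation}\label{eq:conj}
\Vert D^jA\Vert_\rho\leq(j+1)!\,\eta^j\Vert A\Vert_\rho\,,\qquad
\Vert e^DA\Vert_\rho\leq\sum_{j\geq0}(j+1)\eta^j\Vert A\Vert_\rho\leq\tfrac32\Vert A\Vert_\rho\,.
\end{equation}

\begin{lemma}\label{lem:homological}
Let $X$ be self-adjoint and $K$-local. Set $X_S(\vartheta):=e^{\ii N\vartheta}X_Se^{-\ii N\vartheta}$ and
\begin{equation}\label{eq:ZG}
Z_S:=\frac{1}{2\pi}\int_0^{2\pi}X_S(\vartheta)\,\ud\vartheta\,,\qquad
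G_S:=\frac{1}{2\pi}\int_0^{2\pi}(\vartheta-\pi)X_S(\vartheta)\,\ud\vartheta\,.
\end{equation}
Then $Z$ and $G$ are self-adjoint and $K$-local, and
\[
[N,Z]=0\,,\qquad\ii[N,G]=X-Z\,,\qquad\Vert Z\Vert_\kappa\leq\Vert X\Vert_\kappa\,,\qquad\Vert G\Vert_\kappa\leq\tfrac{\pi}{2}\Vert X\Vert_\kappa\,.
\]
\end{lemma}

\begin{proof}
Because $N$ is on-site, $X_S(\vartheta)$ is supported on $S$, and $[N,A]_S=[N,A_S]$ for every $A$. The operator $X_S(\vartheta)$ is self-adjoint and has the same norm as $X_S$, which gives the two bounds. It is $2\pi$-periodic in $\vartheta$, with derivative $\ii[N,X_S(\vartheta)]$. Hence $[N,Z_S]=0$, and an integration by parts gives $\ii[N,G_S]=X_S-Z_S$.
\end{proof}

\subsection{Fixed point and consequences}

\begin{lemma}\label{lem:fixed}
There are self-adjoint $K$-local operators $G$ and $Z$, with $[N,Z]=0$, $\Vert G\Vert_\kappa\leq\pi p$ and $\Vert Z\Vert_\kappa\leq2p$, such that
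\begin{equation}\label{eq:NF}
H=e^{-\ii G}(N+Z)e^{\ii G}+R\,,\qquad\Vert R\Vert_0\leq2p\,e^{-\varepsilon_1/\varepsilon}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal{B}$ be the set of self-adjoint $K$-local families $X$ with $\Vert X\Vert_\kappa\leq2p$. It is a closed ball in a finite-dimensional real normed space. For $X\in\mathcal{B}$ define $Z$ and $G$ by \eqref{eq:ZG}. Then $\Vert Z\Vert_\kappa\leq2p$ and $\Vert G\Vert_\kappa\leq\pi p$, so \eqref{eq:conj} applies. Since $DN=X-Z$,
\[
e^D(N+Z)=N+\sum_{j\geq0}\frac{D^j(X-Z)}{(j+1)!}+\sum_{j\geq0}\frac{D^jZ}{j!}=N+X+Q(X)\,,
\qquad Q(X):=\sum_{j\geq1}\frac{D^j(X+jZ)}{(j+1)!}\,.
\]
By \eqref{eq:conj},
\[
\Vert Q(X)\Vert_\kappa\leq2p\sum_{j\geq1}(j+1)\eta^j=2p\big((1-\eta)^{-2}-1\big)\leq p\,.
\]
The series converges uniformly on $\mathcal{B}$, so $Q$ is continuous.

Let $\Pi$ be the projection that deletes all terms with $|S|>K$. It does not increase norms, and $\Vert\varepsilon P-Q(X)\Vert_\kappa\leq2p$. Thus $X\mapsto\Pi(\varepsilon P-Q(X))$ maps $\mathcal{B}$ continuously into itself. By Brouwer's theorem there is $X\in\mathcal{B}$ with
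\begin{equation}\label{eq:fixed}
X=\Pi\big(\varepsilon P-Q(X)\big)\,.
\end{equation}
For this $X$,
\[
R:=H-e^D(N+Z)=\varepsilon P-Q(X)-X=(1-\Pi)\big(\varepsilon P-Q(X)\big)\,.
\]
So $\Vert R\Vert_\kappa\leq2p$, and $R$ only has terms with $|S|>K$. It follows that $\Vert R\Vert_0\leq2p\,e^{-\kappa K}=2p\,e^{-\varepsilon_1/\varepsilon}$.
\end{proof}

Lemma \ref{lem:fixed} suffices for Items (i)--(iv). For Item (v) we also need a form of the Lieb--Robinson bound \cite{LR}. The proof below follows the usual argument \cite{HK,NS}.

\begin{lemma}\label{lem:LR}
Let $O$ be supported on $S\in\mathcal{P}_c(\Lambda)$ and let $O(t):=e^{\ii Ht}Oe^{-\ii Ht}$. For every extensive local $A$,
\[
\Vert[A,O(t)]\Vert_\op\leq2e\,|S|\,M^d\langle t\rangle^d\,\Vert A\Vert_0\Vert O\Vert_\op\,.
\]
\end{lemma}

\begin{proof}
We may assume $\Vert O\Vert_\op=1$ and, replacing $H$ by $-H$ if necessary, $t\geq0$. For $T\in\mathcal{P}_c(\Lambda)$, let $c_T(t)$ be the supremum of $\Vert[B,O(t)]\Vert_\op$ over all $B$ supported on $T$ with $\Vert B\Vert_\op\leq1$. Such a $B$ commutes with $H-V$, where $V:=\sum_{T'\cap T\neq\varnothing}H_{T'}$. Hence $f(t):=[B,O(t)]$ solves
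\[
f'=\ii[H-V,f]+\ii[B,[V,O(t)]]\,.
\]
The first term generates a unitary conjugation, so
\[
c_T(t)\leq c_T(0)+2\sum_{T'\cap T\neq\varnothing}\Vert H_{T'}\Vert_\op\int_0^tc_{T'}(s)\,\ud s\,.
\]
Put $g(x):=e^{-\frac{\kappa}{2}\mathrm{dist}(x,S)}$ and $w(T):=\sum_{x\in T}g(x)$. Then $c_T(0)\leq2w(T)$, because $c_T(0)=0$ unless $T$ meets $S$. If $T'$ is connected and contains $x$, then $w(T')\leq|T'|e^{\kappa|T'|/2}g(x)\leq\kappa^{-1}e^{\kappa|T'|}g(x)$. Summing over $x\in T$ and $T'\ni x$, we find
\[
2\sum_{T'\cap T\neq\varnothing}\Vert H_{T'}\Vert_\op\,w(T')\leq v\,w(T)\,,\qquad v:=2\kappa^{-1}\Vert H\Vert_\kappa\,.
\]
Gr\"onwall's inequality for $\max_Tc_T(t)/w(T)$ now gives $c_T(t)\leq2w(T)e^{vt}$.

We also have $c_T(t)\leq2$. Interpolating with the exponent $\lambda:=(1+vt)^{-1}\leq1$, we obtain $c_T(t)\leq2(w(T)e^{vt})^\lambda\leq2e\sum_{x\in T}g(x)^\lambda$. Since $\sum_{n\in\mathbb{Z}}e^{-a|n|}\leq1+2/a$ for $a>0$,
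\[
\Vert[A,O(t)]\Vert_\op\leq\sum_T\Vert A_T\Vert_\op\,c_T(t)\leq2e\Vert A\Vert_0\sum_{x\in\Lambda}g(x)^\lambda\leq2e\Vert A\Vert_0\,|S|\Big(1+\frac{4(1+vt)}{\kappa}\Big)^d.
\]
Finally, $\varepsilon\leq\varepsilon_1$ gives $\Vert H\Vert_\kappa\leq\Vert N\Vert_\kappa+\kappa/40$, so the last bracket is at most $M\langle t\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $G$, $Z$ and $R$ from Lemma \ref{lem:fixed} and define
\[
\cN:=e^DN=e^{-\ii G}Ne^{\ii G}\,,\qquad\cZ:=e^DZ=e^{-\ii G}Ze^{\ii G}\,.
\]
These operators are self-adjoint, and $H=\Heff+R$. By \eqref{eq:conj},
\[
\Vert\cZ\Vert_\kappa\leq3p\,,\qquad\Vert\cN\Vert_\rho\leq\tfrac32\Vert N\Vert_\rho\quad(0\leq\rho\leq\kappa)\,.
\]
(If $K\geq1$ then $N$ is $K$-local. If $K<1$ then $G=0$ and $\cN=N$.) Items (i) and (iv) follow by unitary equivalence from $\sigma(N)\subset\mathbb{Z}$ and $[N,Z]=0$.

For any operator $A$ and any self-adjoint $W$, differentiating in $t$ shows that
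\begin{equation}\label{eq:drift}
\Vert e^{\ii Wt}Ae^{-\ii Wt}-A\Vert_\op\leq|t|\,\Vert[W,A]\Vert_\op\,.
\end{equation}
With $W=G$ and $t=-1$, this and \eqref{eq:commop} give $\Vert\cN-N\Vert_\op\leq2\pi p\,|\Lambda|\,\Vert N\Vert_0$. Since $\Vert N\Vert_0=e^{-\kappa}\Vert N\Vert_\kappa$, this is Item (ii).

Next let $A$ be $\cN$ or $\cZ$. By Item (iv) we have $[H,A]=[R,A]$. Hence \eqref{eq:drift}, \eqref{eq:commop} and \eqref{eq:NF} give
\[
|\Lambda|^{-1}\Vert e^{\ii Ht}Ae^{-\ii Ht}-A\Vert_\op\leq4p\,e^{-\varepsilon_1/\varepsilon}\,|t|\,\Vert A\Vert_0\,.
\]
Item (iii) follows from $\Vert\cN\Vert_0\leq\frac32e^{-3\kappa/4}\Vert N\Vert_{3\kappa/4}$ and $\Vert\cZ\Vert_0\leq e^{-\kappa}\Vert\cZ\Vert_\kappa\leq3pe^{-\kappa}$.

For Item (v), the derivative in $s$ of $e^{\ii\Heff(t-s)}O(s)e^{-\ii\Heff(t-s)}$ has norm $\Vert[R,O(s)]\Vert_\op$. We integrate from $0$ to $t$ and use Lemma \ref{lem:LR} and \eqref{eq:NF}:
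\begin{equation}\label{eq:strong}
\Vert O(t)-e^{\ii\Heff t}Oe^{-\ii\Heff t}\Vert_\op\leq4e\,|S|\,M^d\,\Vert O\Vert_\op\,p\,e^{-\varepsilon_1/\varepsilon}\,|t|\langle t\rangle^d\,.
\end{equation}
If $|t|\leq e^{\frac{\varepsilon_1}{(d+1)\varepsilon}}$, then $|t|\langle t\rangle^d\leq2^de^{\varepsilon_1/\varepsilon}$, and the proof is complete.
\end{proof}

We end with two complements, neither of which is needed for Theorem \ref{thm:main}.

\begin{remark}
The solution of \eqref{eq:fixed} in $\mathcal{B}$ is unique and can be computed by successive approximations. Indeed, by \eqref{eq:comm} and Lemma \ref{lem:homological}, the $j$-th term of $Q$ is the diagonal of a $(j+1)$-linear map of norm at most $(j+1)(\pi K)^j$. The Lipschitz constant of $Q$ on $\mathcal{B}$ is therefore at most $\sum_{j\geq1}(j+1)^2\eta^j<0.94$.
\end{remark}

\begin{remark}\label{rem:leading}
Let $\overline{P}$ be the average of $P$, defined as $Z$ is defined from $X$ in \eqref{eq:ZG}. Then
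\[
\Vert\cZ-\varepsilon\overline{P}\Vert_{\kappa/2}\leq76\,p^2/\kappa\,.
\]
To see this, insert $|S_1|\leq\frac{2}{e\kappa}e^{\kappa|S_1|/2}$ in \eqref{eq:count}. This gives $\Vert[A,B]\Vert_{\kappa/2}\leq\frac{3}{\kappa}\Vert A\Vert_\kappa\Vert B\Vert_\kappa$ for all $A$ and $B$. By \eqref{eq:conj}, both $\cZ-Z$ and $Q(X)$ have the form $DA$ with $\Vert A\Vert_\kappa\leq2p/(1-\eta)$, so each has $\Vert\cdot\Vert_{\kappa/2}$ norm at most $23p^2/\kappa$. Moreover $\Vert(1-\Pi)\varepsilon P\Vert_{\kappa/2}\leq pe^{-\kappa K/2}\leq30p^2/\kappa$. The claim follows because $Z-\varepsilon\overline{P}$ is the average of $X-\varepsilon P=-\Pi Q(X)-(1-\Pi)\varepsilon P$.
\end{remark}

\end{document}
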